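# Countable precompact groups can be reflexive, and even strongly reflexive

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that a countably infinite abelian group admits a precompact Pontryagin reflexive topology if and only if it has infinite exponent. The integers, and every other nonzero countable torsion-free abelian group, even admit a precompact strongly reflexive topology. The dual group is then strongly reflexive but is neither nuclear nor a k-space.

## 1. Introduction

All groups are abelian and all group topologies are Hausdorff. Write $G^\wedge$ for the group of continuous characters of $G$ with the compact-open topology. The group $G$ is *reflexive* if the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism. It is *strongly reflexive* if all closed subgroups and all Hausdorff quotients of $G$ and of $G^\wedge$ are reflexive. It is *unbounded* if it has infinite exponent.

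We settle two problems. The first is, to my knowledge, due to Tkachenko. See [CDM] for background on both.

1. Can a countably infinite precompact group be reflexive? In particular, does $\mathbb Z$ have a precompact reflexive topology?
2. Must a precompact strongly reflexive group be compact? Must a strongly reflexive group be nuclear?

### Previous results

A metrizable precompact group has discrete dual, so it is reflexive only if it is compact (Außenhofer [Au], Chasco [Ch]). The first noncompact precompact reflexive groups were found by Ardanza-Trevijano, Chasco, Domínguez and Tkachenko [ACDT] and by Galindo and Macario [GM]. Further classes appear in [GRT] and [BT]. By work of Ferrer, Hernández, Sepúlveda and Trigos-Arrieta [FHST], every precompact Baire group without infinite compact subsets is reflexive. The recent examples of Xie and Yang [XY] use this criterion.

These examples are all uncountable, and necessarily so. A countably infinite precompact group is not Baire. If its compact subsets are finite, then its dual is precompact and metrizable, so its bidual is discrete.

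Gabriyelyan [Ga] showed that every unbounded group has a nondiscrete reflexive topology. His topologies come from T-sequences and are not precompact. Außenhofer and Gabriyelyan [AG] showed that a countable reflexive group of finite exponent is discrete.

The principal known strongly reflexive groups are countable products of locally compact groups, Čech-complete nuclear groups, and their duals (Banaszczyk [Ba], Außenhofer [Au]). I know of no earlier example that is precompact and noncompact, or that is not nuclear.

### New results

**Theorem A.** Every unbounded group of cardinality at most $\mathfrak c$ admits a noncompact precompact reflexive topology. A countably infinite group admits a precompact reflexive topology if and only if it is unbounded.

**Theorem B.** Every nonzero countable torsion-free group $G$ admits a precompact strongly reflexive topology in which neither $G$ nor $G^\wedge$ has a nonzero proper closed subgroup. The strongly reflexive group $G^\wedge$ is neither nuclear nor a k-space.

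### Method

We adapt the idea of Shibakov [Sh]. He builds a precompact topology by approximating it from two sides. From above he uses $k_\omega$ topologies generated by designated convergent sequences. From below he uses precompact topologies that keep those sequences convergent. Throughout, he prevents unintended diagonal sequences from converging.

Here the designated sequences serve a different purpose: they destroy all infinite compact subsets of the dual. The characters destroy all unintended compact subsets of the group. Shibakov's construction uses $\diamondsuit$. We avoid it by coding the designated sequences as branches of a tree and using an ultrafilter to control their speed.

### Conventions and standard facts

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|z\|$ be the distance from $z$ to $0$. Let $G^*=\operatorname{Hom}(G,\mathbb T)$, with its compact pointwise topology. For $X\le G^*$, let $\tau_X$ be the topology on $G$ induced by $X$. We use the following facts.

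* If $X$ separates points, then $\tau_X$ is precompact and its continuous characters are exactly the members of $X$ [CR].
* Compact subsets of $(G,\tau_{G^*})$ are finite [Gl].
* For $H\le G$, the restriction map $G^*\to H^*$ is onto and open. Its kernel $H^\perp$ is compact, and every continuous character of $H^\perp$ is evaluation at an element of $G$.
* The dual of a reflexive group is reflexive.

## 2. Coordinates

Fix an unbounded group $G$ with $|G|\le\mathfrak c$. It contains a subgroup $H$ of one of the three types below. (For torsion groups, use the primary decomposition and the fact that an unbounded reduced $p$-group has an unbounded basic subgroup.) In each case we fix integers $2\le q_0<q_1<\cdots$, generators $a_t$ of $H$, and characters $e_t\in H^*$, for $t\in\omega$.

* **(Z)** $H=\mathbb Z$, $q_t=2^{4^t}$, $a_t=q_0\cdots q_{t-1}$, and $e_t(g)=g/a_{t+1}$. Here $a_0=1$ and $q_t=2a_t^3$.
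* **(P)** $H=\mathbb Z(p^\infty)\subset\mathbb T$, $q_t=p^{t+1}$, $a_t=1/(q_0\cdots q_t)$, and $e_t(g)=q_0\cdots q_{t-1}g$.
* **(S)** $H=\bigoplus_t\langle a_t\rangle$, where $a_t$ has order $q_t$, and $e_t(a_s)=\delta_{st}/q_t$.

In all cases $e_t(a_t)=1/q_t$. In case (Z), $e_t(a_s)=1/(q_s\cdots q_t)$ for $s<t$. In case (P), $e_t(a_s)=1/(q_t\cdots q_s)$ for $s>t$. All other values $e_t(a_s)$ are $0$. Hence $\sum_{t\ne s}q_t\|e_t(a_s)\|\le 2/q_s$, and so

$$\sum_t q_t\|e_t(g)\|<\infty\qquad(g\in H).\tag{1}$$

Let $0<\varepsilon\le1$, and let $r_t$ be integers with $|r_t|\le\varepsilon q_t$. Then $x=\sum_t r_te_t$ converges in $H^*$, and

$$\|x(a_s)-r_s/q_s\|\le 2\varepsilon/q_s,\qquad \|x(a_s)\|\le2\varepsilon\qquad(s\in\omega).\tag{2}$$

Let $D(\varepsilon)$ be the set of finite sums of this form. Let $D$ be the group generated by the $e_t$. It separates the points of $H$.

For $y\in H^*$ and $N\ge1$ there is $e\in D$ with

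$$\|(e-y)(a_s)\|\le 1/q_{N-1}\quad(s<N),\qquad \|e(a_s)\|\le1/q_{N-1}\quad(s\ge N).\tag{3}$$

In case (Z), take the multiple of $e_{N-1}$ whose value at $1$ is nearest to $y(1)$. In case (P), take $re_0$ with $0\le r<q_0\cdots q_{N-1}$ agreeing with $y$ at $a_{N-1}$. In case (S), truncate $y$.

**Digits.** In cases (Z), (P), (S), the character $q_te_t$ equals $e_{t-1}$, $e_{t+1}$, $0$ respectively, where $e_{-1}=0$. Given a homomorphism $\varphi:D\to\mathbb T$, let $w_t\in(-\frac12,\frac12]$ represent $\varphi(e_t)$. Define the integer $c_t(\varphi)$ to be, respectively,

$$q_tw_t-w_{t-1},\qquad q_tw_t-w_{t+1},\qquad q_tw_t.$$

If $c_t(\varphi)\neq0$, then $q_t|w_t|\ge|c_t(\varphi)|-\frac12\ge\frac12|c_t(\varphi)|$. So always

$$|c_t(\varphi)|\le2q_t|w_t|\le q_t.\tag{4}$$

For $g\in H$, let $c_t(g)$ denote the digits of the evaluation $x\mapsto x(g)$. The next lemma is a variant of the duality computations for lacunary sequences in [Ga].

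**Lemma 1.**

(a) If only finitely many $c_t(\varphi)$ are nonzero, then $\varphi$ is evaluation at $\sum_tc_t(\varphi)a_t$.

(b) For $g\in H$, the length $\ell(g)=\sum_t|c_t(g)|$ is finite, and $g=\sum_tc_t(g)a_t$.

(c) For each $\varepsilon\in(0,1]$ there is $M(\varepsilon)<\infty$ such that, if $\|\varphi(x)\|<\frac14$ for all $x\in D(\varepsilon)$, then $\sum_t|c_t(\varphi)|\le M(\varepsilon)$.

*Proof.* (a) In the three cases, the value of $e_t$ at this element is

$$\sum_{s\le t}\frac{q_sw_s-w_{s-1}}{q_s\cdots q_t},\qquad \sum_{s\ge t}\frac{q_sw_s-w_{s+1}}{q_t\cdots q_s},\qquad \frac{q_tw_t}{q_t}.$$

The sums telescope, and each expression equals $w_t$.

(b) Finiteness follows from (1) and (4). The formula follows from (a), because $D$ separates points.

(c) Put $m_t=\lfloor\varepsilon q_t\rfloor$. If $m_t\ge1$, then $e_t\in D(\varepsilon)$, so $|w_t|<\frac14$.

We claim that $\sum_tm_t|w_t|\le\frac14$. Otherwise add the elements $\operatorname{sign}(w_t)e_t$ one at a time, each at most $m_t$ times. Stop when the sum of the corresponding numbers $|w_t|$ first reaches $\frac14$. That sum lies in $[\frac14,\frac12)$, contradicting the hypothesis.

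By (4), $|c_t(\varphi)|\le4m_t|w_t|/\varepsilon$ when $m_t\ge1$. So $M(\varepsilon)=1/\varepsilon+\sum_{\varepsilon q_t<1}q_t$ works. ∎

**Lemma 2.** Let $x_k=\sum_{t\in E_k}r_te_t$, where the $E_k$ are pairwise disjoint finite sets and $|r_t|\le q_t$. Let $g,g_k\in H$, with $\|x_k(g_k)\|\ge\frac14$ for all $k$. Then for some $A\subset\omega$, the character $h_A=\sum_{k\in A}x_k$ satisfies $h_A(g_k)\not\to h_A(g)$.

*Proof.* By (1), $x_k(g)\to0$ and $h_A$ depends continuously on $A$. Choose $A$ by independent fair coin tosses. Changing whether $k\in A$ preserves the measure and changes $h_A$ by $\pm x_k$. Hence

$$2\,\mathbb E\|h_A(g_k-g)\|\ge\|x_k(g_k-g)\|\ge\tfrac14-o(1).$$

By dominated convergence, $h_A(g_k-g)$ cannot tend to $0$ for every $A$. ∎

## 3. The designated sequences

Fix a free ultrafilter $\mathcal U$ on $\omega$ containing the set of even numbers. A sequence $(z_t)$ in $\mathbb T$ is **rapid on** $I\subset\omega$ if, for some constant $M$,

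$$\{N:\ \|z_t\|\le M/q_N\text{ for all }t\in I\text{ with }t\ge N\}\in\mathcal U.$$

The sequences rapid on $I$ form a group. They tend to $0$ along $I$, and they include all sequences with $\|z_t\|=O(1/q_t)$. The sets on which a given sequence is rapid form an ideal containing the finite sets.

**Lemma 3.** Let $0=N_0<N_1<\cdots$ and $L_k=[N_k,N_{k+1})$. There is a parity $i\in\{0,1\}$ such that every sequence satisfying

$$\|z_t\|\le1/q_{N_k}\quad(t\in L_k,\ k\equiv i),\qquad z_t=0\quad(t\in L_k,\ k\not\equiv i)$$

is rapid on $\omega$.

*Proof.* Choose $i$ with $\bigcup_{k\not\equiv i}L_k\in\mathcal U$. If $N\in L_k$ with $k\not\equiv i$, and $t\ge N$, then $\|z_t\|\le1/q_{N_{k+1}}\le1/q_N$. ∎

A **label** is a locally constant function $u:2^\omega\to\mathbb Q/\mathbb Z$. There are countably many labels. Choose pairwise disjoint infinite arithmetic progressions $P(s,u)$, for $s\in\{-1\}\cup\omega$ and labels $u$, such that $P(s,u)$ consists of odd numbers greater than $s$.

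Call $t\in P(s,u)$ a **child of $s$ with label** $u_t=u$. Put $u_t=0$ for all remaining $t\in\omega$.

A **branch** is a set $\{t_0<t_1<\cdots\}$ in which $t_0$ is a child of $-1$ and each $t_{k+1}$ is a child of $t_k$. Two branches that contain $t$ agree below $t$.

A branch $B$ is **good** if $(u_t(\alpha))_t$ is rapid on $B$ for every $\alpha\in2^\omega$. Let $\mathcal I$ be the ideal generated by the good branches and the finite sets. The designated null sequences will be $(a_t)_{t\in I}$ for infinite $I\in\mathcal I$.

Call $J\subset\omega$ **negligible** if $J$ has asymptotic density zero, $J\notin\mathcal U$, and $J\cap I$ is finite for every $I\in\mathcal I$.

**Lemma 4.** Every $S\subset\omega$ with $S\notin\mathcal I$ contains an infinite negligible set.

*Proof.* It suffices to find an infinite $J\subset S$ that meets every good branch in a finite set. We can then thin $J$ to density zero, split it into two infinite parts, and keep a part not in $\mathcal U$.

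If only finitely many good branches meet $S$ in an infinite set, remove them from $S$. The remainder is infinite, since $S\notin\mathcal I$, and it serves as $J$.

Otherwise, note that the sets $\{B:t\in B\}$ form a base of a Hausdorff topology on the set of branches. Every infinite Hausdorff space has an infinite discrete subspace. So there are branches $B_k$, each meeting $S$ in an infinite set, and points $t_k\in B_k$ lying in no $B_j$ with $j\ne k$. Later points of $B_k$ have the same property, so we may take $t_k\in S$.

If a branch contained both $t_k$ and $t_j$ with $t_k<t_j$, then $t_k\in B_j$, which is false. So $J=\{t_k:k\in\omega\}$ meets each branch at most once. ∎

## 4. The characters

Let

$$Y=\{x\in G^*:\ x(a_t)\to0\text{ along every infinite }I\in\mathcal I\}.$$

For finite $F\subset G$ and $I\in\mathcal I$, put

$$\rho_{F,I}(x)=\sup\bigl\{\|x(g)\|:\ g\in F\cup\{a_t:t\in I\}\bigr\},\qquad \rho_I=\rho_{\emptyset,I}.$$

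Give $Y$ the group topology defined by this directed family of seminorms. It induces the usual compact topology on $H^\perp$. Put $\tilde D=\{x\in G^*:x|_H\in D\}$. By (2), each $x\in\tilde D$ satisfies $\|x(a_t)\|=O(1/q_t)$. So $H^\perp\subset\tilde D\subset Y$.

**Lemma 5.**

(a) Given $F,I$ and $\varepsilon>0$, there are $I'\in\mathcal I$ and $\delta>0$ with the following property: if $y\in Y$ and $\rho_{I'}(y)<\delta$, then $\rho_{F,I}(y+\psi)<\varepsilon$ for some $\psi\in H^\perp$.

(b) $\tilde D$ is dense in $Y$.

(c) $Y$ is separable for each seminorm $\rho_{F,I}$.

(d) Every continuous character of $Y$ is evaluation at an element of $G$.

*Proof.* (a) The restriction map $G^*\to H^*$ is open, and the $a_t$ generate $H$. So we can take $I'=I\cup[0,N)$ with $N$ large, and $\delta\le\varepsilon$ small.

(b) By (a), it suffices to approximate $y\in Y$ in each $\rho_I$. By (3), there is $e\in\tilde D$ with

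$$\rho_I(y-e)\le1/q_{N-1}+\sup\{\|y(a_t)\|:t\in I,\ t\ge N\}.$$

The right side tends to $0$ as $N\to\infty$.

(c) The seminorm is induced by a map into the separable metric group $\mathbb T^F\times c_0(I,\mathbb T)$.

(d) Let $\varphi$ be a continuous character of $Y$. After subtracting an evaluation, we may assume that $\varphi$ vanishes on $H^\perp$. By (a), there are $I'$ and $\delta$ such that $\|\varphi(y)\|<\frac14$ whenever $\rho_{I'}(y)<\delta$.

By (2), the homomorphism induced by $\varphi$ on $\tilde D/H^\perp=D$ satisfies the hypothesis of Lemma 1(c) when $2\varepsilon<\delta$. By Lemma 1(a), $\varphi$ agrees on $\tilde D$ with an evaluation. By (b), it agrees with that evaluation on $Y$. ∎

Fix reals $v_\alpha\in(0,1)$, for $\alpha\in2^\omega$, that are linearly independent over $\mathbb Q$. By (2), there are $b_\alpha\in G^*$ with

$$b_\alpha(a_t)=\begin{cases}u_t(\alpha)+O(1/q_t)&t\text{ odd},\\ v_\alpha/\sqrt{q_t}+O(1/q_t)&t\text{ even}.\end{cases}\tag{5}$$

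Branches consist of odd numbers, so $(b_\alpha(a_t))_t$ is rapid on every $I\in\mathcal I$.

Call $h\in G^*$ **admissible** if:

* **(A1)** $(h(a_t))_t$ is rapid on every $I\in\mathcal I$;
* **(A2)** $h(a_t)\to0$ as $t\to\infty$ outside some set of density zero;
* **(A3)** $\{N:\|h(a_N)\|\le M/q_N\}\in\mathcal U$ for some $M$.

The admissible characters form a group. Each of the following conditions implies that $h$ is admissible:

* **(i)** $(h(a_t))_t$ is rapid on $\omega$. This holds for all $h\in\tilde D$.
* **(ii)** $\|h(a_t)\|=O(1/q_t)$ for $t$ outside a negligible set.

We shall choose admissible characters $h_\alpha$ and put

$$f_\alpha=b_\alpha+h_\alpha,\qquad X=\langle f_\alpha:\alpha\in2^\omega\rangle\le Y.$$

The next lemma holds for any such choice.

**Lemma 6.** Let $x=\sum_{\beta\in\Phi}n_\beta f_\beta$, with $\Phi$ finite. Let $\alpha\in\Phi$ with $n_\alpha\ne0$, and let $V\subset2^\omega$ be clopen with $V\cap\Phi=\{\alpha\}$. Then every $s\in\{-1\}\cup\omega$ has arbitrarily large children $t$ with label $\frac1{2n_\alpha}1_V$ and $\|x(a_t)\|\ge\frac14$. In particular, the restrictions $f_\alpha|_H$ are linearly independent over $\mathbb Z$.

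*Proof.* Let $u$ be this label. The progression $P(s,u)$ has positive density. By (5) and (A2), as $t\to\infty$ in $P(s,u)$ outside a set of density zero, $x(a_t)\to\sum_\beta n_\beta u(\beta)=\frac12$. ∎

**Proposition 7.** The $h_\alpha$ can be chosen so that:

* **(R1)** some countable subset of $X$ separates the points of $G$;
* **(R2)** $X$ is dense in $Y$;
* **(R3)** every admissible character is sequentially $\tau_X$-continuous;
* **(R4)** if $G$ is countable and torsion-free, every nonzero $x\in X$ is injective.

*Proof.* We list at most $\mathfrak c$ requirements and assign to them pairwise disjoint uncountable subsets of $2^\omega$. Each requirement uses only indices from its own set, denoted by $\Lambda$. All unspecified $h_\alpha$ are $0$.

*Separation (one requirement).* For each $g\in H\setminus\{0\}$, choose a different index $\alpha_g\in\Lambda$ and a character in $b_{\alpha_g}|_H+D$ that does not vanish at $g$. Together these characters define an embedding $j:H\to\mathbb T^\omega$.

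We extend $j$ to an embedding of $G$. Write $\mathbb T^\omega=\Delta\oplus\Delta'$, where $\Delta\supset j(H)$ is countable and divisible. The divisible group $\Delta'$ has torsion-free rank $\mathfrak c$ and all $p$-ranks equal to $\mathfrak c$, so $G/H$ embeds in $\Delta'$. The sum of an extension $G\to\Delta$ of $j$ and the map $G\to G/H\hookrightarrow\Delta'$ is the required embedding.

Let the $f_{\alpha_g}$ be its coordinates. Then $h_{\alpha_g}\in\tilde D$, and (R1) holds.

*Density.* There is one requirement for each $F$, $I$, $n\ge1$ and each $e$ in a fixed countable $\rho_{F,I}$-dense subset of $\tilde D$. By Lemma 5(c), there are distinct $\alpha,\beta\in\Lambda$ with $\rho_{F,I}(b_\alpha-b_\beta)<1/n$. Put $h_\alpha=e$ and $h_\beta=0$. Then

$$\rho_{F,I}(f_\alpha-f_\beta-e)<1/n.\tag{6}$$

With Lemma 5(b), this gives (R2).

*Sequences.* There is one requirement for each sequence $(g_k)$ in $G$ such that $h(g_k)\not\to0$ for some admissible $h$. Take $\alpha\in\Lambda$, and choose $h_\alpha\in\{0,h\}$ so that $f_\alpha(g_k)\not\to0$. This gives (R3).

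*Injectivity.* Suppose $G$ is countable and torsion-free, so that $H=\langle a_0\rangle$ is of type (Z). Extend $a_0$ to a maximal independent set $\{a_0\}\cup\{d_i\}_i$ in $G$. Well-order $2^\omega$ in type $\mathfrak c$. We modify each $f_\alpha$ in turn by an element of $H^\perp$, which keeps $h_\alpha$ admissible.

At stage $\alpha$, let $W$ be the $\mathbb Q$-span of all reals that represent values of $f_\alpha$ or of the earlier, already modified, $f_\beta$. Then $|W|<\mathfrak c$. Choose reals $\lambda_i$ that are $\mathbb Q$-linearly independent modulo $W$. Let $\psi\in H^\perp$ be induced by the linear map $G\otimes\mathbb Q\to\mathbb R$ with $a_0\mapsto0$ and $d_i\mapsto\lambda_i$. Replace $f_\alpha$ by $f_\alpha+\psi$ or $f_\alpha+2\psi$, subject to the following.

* If $\alpha$ occurs in a density requirement, first divide all $\lambda_i$ by an integer so large that the strict inequality (6) survives.
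* If $\alpha$ occurs in a sequence requirement, choose a replacement that still satisfies it. One of the two does, since $f_\alpha=2(f_\alpha+\psi)-(f_\alpha+2\psi)$.

Thus (R2) and (R3) persist.

Now let $0\ne x\in X$ and $x(g)=0$. Some positive multiple of $g$ has the form $ma_0+\sum m_id_i$. Consider the last index $\alpha$ occurring in $x$. With the data of stage $\alpha$, the equation $x(ma_0+\sum m_id_i)=0$ gives $\sum m_i\lambda_i\in W$. So all $m_i$ are $0$. Then $mx$ vanishes on $H$, and Lemma 6 gives $m=0$. Hence $g=0$. This proves (R4), and (R1) follows from it. ∎

Fix such a choice, and give $G$ the precompact topology $\tau_X$.

## 5. Compact sets and reflexivity

For $I\in\mathcal I$ and $m\in\omega$, let

$$\Sigma_m(I)=\Bigl\{\sum_{t\in I}c_ta_t:\ c_t\in\mathbb Z,\ \sum_t|c_t|\le m\Bigr\}.$$

**Proposition 8.** Every compact $C\subset G$ lies in $F+\Sigma_m(I)$ for some finite $F$, some $m$ and some $I\in\mathcal I$. The dual $G^\wedge$ is $X$ with the topology inherited from $Y$.

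*Proof.* By (R1), compact subsets of $G$ are metrizable. By (R3), every admissible character is continuous on each of them.

*Step 1: reduction to $C\subset H$.* All members of $H^\perp$ are admissible. So the map $C\to(G/H,\tau_{(G/H)^*})$ is continuous, and its image is finite. Thus $C$ is a finite union of translates of compact subsets of $H$. We may assume $C\subset H$.

*Step 2: $\ell$ is bounded on $C$.* Otherwise some sequence in $C$ has lengths tending to infinity and converges to a point $g\in C$. Put $N_0=0$. We choose a subsequence $(g_k)$ recursively.

Given $N_k$, Lemma 1(c) provides a later term $g_k$ and an element $x_k=\sum r_te_t\in D(1/q_{N_k})$ with $\|x_k(g_k)\|\ge\frac14$. For $t<N_k$ we have $|r_t|\le q_t/q_{N_k}<1$, so $r_t=0$. Choose $N_{k+1}>N_k$ so that $x_k$ uses only indices in $[N_k,N_{k+1})$.

Keep only those $k$ that have the parity given by Lemma 3. By that lemma and (2), every subsum $h_A$ of the remaining $x_k$ has $(h_A(a_t))_t$ rapid on $\omega$. Its extensions to $G$ are therefore admissible, by (i). Hence $h_A(g_k)\to h_A(g)$ for every $A$, contradicting Lemma 2.

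*Step 3: the set $S=\{t:c_t(g)\ne0\text{ for some }g\in C\}$ belongs to $\mathcal I$.* Otherwise Lemma 4 gives a negligible set $\{t_0<t_1<\cdots\}\subset S$. Choose $g_k\in C$ with $c_{t_k}(g_k)\ne0$. Passing to a subsequence, assume $g_k\to g\in C$.

By (4), $\|e_{t_k}(g_k)\|\ge1/(2q_{t_k})$. So some $x_k=r_ke_{t_k}$ with $1\le r_k\le q_{t_k}$ satisfies $\|x_k(g_k)\|\ge\frac14$. By (2) and (ii), every extension to $G$ of a subsum of the $x_k$ is admissible. This again contradicts Lemma 2.

By Lemma 1(b), Steps 2 and 3 give $C\subset\Sigma_m(S)$ for some $m$. This proves the first assertion.

For the second assertion, each set $F\cup\{0\}\cup\{a_t:t\in I\}$ is compact, because $X\subset Y$. Conversely, $\|x(g)\|\le(m+1)\rho_{F,I}(x)$ for $g\in F+\Sigma_m(I)$. So the seminorms $\rho_{F,I}$ define the compact-open topology on $X$. ∎

**Proposition 9.** Every compact subset of $X$ is finite.

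*Proof.* By Lemma 6, restriction to $H$ is a continuous injection of $X$ into the metrizable group $H^*$. So an infinite compact subset would yield, after translation, distinct elements $x_k\to0$ of $X$.

Write $x_k=\sum_\alpha n_{k,\alpha}f_\alpha$ and $\Phi_k=\{\alpha:n_{k,\alpha}\ne0\}$. To get a contradiction, we find a good branch $B$ with $\rho_B(x_k)\ge\frac14$ for infinitely many $k$.

*Case 1: $\bigcup_k\Phi_k$ is infinite.* After passing to a subsequence, there are distinct points $\alpha_k\in\Phi_k$ with pairwise disjoint clopen neighbourhoods $V_k$. Shrink $V_k$ so that $V_k\cap\Phi_k=\{\alpha_k\}$.

Repeated use of Lemma 6 gives a branch $\{t_0<t_1<\cdots\}$ such that $u_{t_k}$ vanishes outside $V_k$ and $\|x_k(a_{t_k})\|\ge\frac14$. For each $\alpha$, at most one of the values $u_{t_k}(\alpha)$ is nonzero. So the branch is good.

*Case 2: $\Phi=\bigcup_k\Phi_k$ is finite.* Since the $x_k$ are distinct, $(n_{k,\alpha})_k$ is unbounded for some $\alpha\in\Phi$. Fix a clopen $V$ with $V\cap\Phi=\{\alpha\}$. Put $t_{-2}=t_{-1}=-1$ and $N_0=0$.

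At step $j$, choose $k_j$ larger than its predecessors with $|n_{k_j,\alpha}|\ge q_{N_j}$. By Lemma 6, choose a child $t_j\ge N_j$ of $t_{j-2}$ with label $\frac1{2n_{k_j,\alpha}}1_V$ and $\|x_{k_j}(a_{t_j})\|\ge\frac14$. Put $N_{j+1}=t_j+1$.

Both $\{t_0,t_2,\dots\}$ and $\{t_1,t_3,\dots\}$ are branches. We have $t_j\in[N_j,N_{j+1})$ and $\|u_{t_j}(\beta)\|\le1/q_{N_j}$ for all $\beta\in2^\omega$. The parity in Lemma 3 depends only on $(N_j)$, so one of the two branches is good. ∎

**Proof of Theorem A.** By Proposition 8 and (R2), $G^\wedge=X$ is a dense topological subgroup of $Y$. Every continuous character of $X$ therefore extends to $Y$, and is an evaluation by Lemma 5(d). With (R1), this shows that $G\to G^{\wedge\wedge}$ is bijective.

By Proposition 9, $G^{\wedge\wedge}$ carries the topology of pointwise convergence on $X$, which is $\tau_X$. So $G$ is reflexive. It is not compact: its compact subsets are countable by Proposition 8, while infinite compact groups are uncountable.

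Conversely, a countable reflexive group of finite exponent is discrete [AG]. If it is also precompact, it is finite. ∎

## 6. Strong reflexivity

Now let $G$ be nonzero, countable and torsion-free, so that $H$ is of type (Z).

**Proposition 10.** Every nonzero $x\in X$ generates a dense subgroup of $Y$.

*Proof.* We first show that $\langle x\rangle+H^\perp$ is dense. By Lemma 5(a) and (b), it suffices to approximate a given $e\in\tilde D$ by multiples of $x$ in a given seminorm $\rho_I$.

Write $x=\sum n_\alpha f_\alpha$ and put $v=\sum n_\alpha v_\alpha$. Then $v\ne0$. Recall that $\mathcal U$ contains the even numbers. By (5), (A1) and (A3), there is $M$ such that, for all $N$ in some member of $\mathcal U$:

* $x(a_N)$ has a real representative $\gamma_N$ with $|\gamma_N-v/\sqrt{q_N}|\le M/q_N$;
* $\|x(a_t)\|\le M/q_N$ for all $t\in I$ with $t\ge N$.

Take such an $N$ so large that $\gamma_N\neq0$ and $e(a_t)=0$ for $t\ge N$. Choose an integer $k$ with $0\le k\le1/|\gamma_N|$ and $\|k\gamma_N-e(a_0)\|\le|\gamma_N|$. Put $n=ka_N$. Since $a_0=1$, we have $\|(nx-e)(a_0)\|\le|\gamma_N|$. Hence

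$$\|(nx-e)(a_t)\|\le a_N|\gamma_N|\qquad(t\le N).$$

For the later indices in $I$,

$$\|(nx-e)(a_t)\|\le \frac{a_NM}{|\gamma_N|\,q_N}\qquad(t\in I,\ t>N).$$

Both bounds are $O(a_N/\sqrt{q_N})$. This tends to $0$, because $q_N=2a_N^3$. So $\langle x\rangle+H^\perp$ is dense.

Let $E$ be the closure of $\langle x\rangle$ in $Y$. Since $H^\perp$ is compact, $E+H^\perp$ is closed, and hence equals $Y$. Thus $Y/E$ is a continuous image of $H^\perp$, so it is compact.

If $Y/E$ were nonzero, it would have a nonzero continuous character. By Lemma 5(d), there would then be $g\ne0$ in $G$ with $x(g)=0$. This contradicts (R4). ∎

**Proof of Theorem B.** A proper closed subgroup of the precompact group $G$ is annihilated by a nonzero continuous character. By (R4), it is therefore zero. By Proposition 10, $G^\wedge=X$ has no nonzero proper closed subgroup either.

So the only closed subgroups and Hausdorff quotients to consider are $0$, $G$ and $X$. All three are reflexive. Hence $G$ and $X$ are strongly reflexive.

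The group $X$ is uncountable and has a dense cyclic subgroup, so it is not discrete. Its compact subsets are finite, so it is not a k-space.

It remains to show that $X$ is not nuclear. Every nuclear group is a *Schwartz group* [AuCDT]. This means that for each neighbourhood $W$ of $0$ there are a neighbourhood $V$ of $0$ and finite sets $F_n$ with

$$V\subset F_n+\{x:x,2x,\dots,nx\in W\}\qquad(n\ge1).$$

Fix a good branch $B$, for instance one whose labels are all $0$. Take $W=\{x\in X:\rho_B(x)\le\frac14\}$. The set in braces is then $\{x:\rho_B(x)\le\frac1{4n}\}$.

If $X$ were Schwartz, some neighbourhood $V$ of $0$ would thus be totally bounded for $\rho_B$. So would its closure $\overline V$ in $Y$, which is a neighbourhood of $0$ in $Y$.

By Lemma 5(a) and (2), for some $\varepsilon\in(0,\frac12)$ the set $\overline V$ contains an extension $y_t$ of $\lfloor\varepsilon q_t\rfloor e_t$ for every $t$. We have $\|y_t(a_t)\|\to\varepsilon$, while $\|y_s(a_t)\|\le2\varepsilon/q_t$ for $s\ne t$. So the $y_t$, for large $t\in B$, are pairwise at $\rho_B$-distance at least $\varepsilon/2$. This contradicts total boundedness. ∎

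## 7. Two limits on improvement

**Theorem B does not extend to all countable unbounded groups.** In any group topology on $\mathbb Z\oplus\mathbb Z(2)^{(\omega)}$, the elements of order at most $2$ form a closed subgroup. If the topology is precompact, this subgroup is not reflexive, by Theorem A.

**The countable examples cannot be made k-spaces in ZFC.** A countable Hausdorff k-space is sequential. It is consistent that every countable sequential group is metrizable or $k_\omega$ [HS]. A precompact $k_\omega$ group is compact [Sh, Lemma 2], and so is a precompact metrizable reflexive group [Au, Ch]. Hence, consistently, every countable precompact reflexive group that is a k-space is finite.
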